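\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Haa}{\mathbb H}
\newcommand{\Pee}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\Wcal}{\mathcal W}
\newcommand{\Xcal}{\mathcal X}
\newcommand{\Zcal}{\mathcal Z}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A short proof of the small intensity asymptotics for\\
Poisson-Voronoi percolation in the hyperbolic plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hansen and M\"uller proved that the critical probability of Poisson-Voronoi
percolation on the hyperbolic plane is $(\pi/3)\lambda+o(\lambda)$ as the
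intensity $\lambda$ tends to zero. We give a short proof, which also yields a
polynomial error term. The lower bound becomes a first moment computation once we
add independent random shortcuts, whose absence cancels the correlations between
overlapping empty disks.
\end{abstract}

\section{Introduction and statement of main result}

Let $\Zcal$ be a Poisson process of constant intensity $\lambda>0$ on the
hyperbolic plane $\Haa^2$ of curvature $-1$. The Voronoi cell of $z\in\Zcal$
consists of the locations that have $z$ as a nearest point of $\Zcal$.
Independently, each point of $\Zcal$ is painted black with probability $p$ and
white otherwise, and its cell receives the same colour. Black cells that touch
belong to the same cluster, and \emph{percolation} is the event that some cluster
has infinitely many cells. The \emph{critical probability} is
\[
 p_c(\lambda):=\inf\{p:\Pee_{\lambda,p}(\text{percolation})>0\}.
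\]
Benjamini and Schramm~\cite{BS} proved that $p_c(\lambda)$ is positive and tends to
zero with $\lambda$, and asked at what rate. Hansen and M\"uller~\cite{HM} found
the answer, which is the first assertion below. The purpose of this paper is to
give it a short proof. The error terms are a by-product.

\begin{theorem}\label{thm:main}
$p_c(\lambda)=(\pi/3)\lambda+o(\lambda)$ as $\lambda\searrow0$. More precisely,
there is a constant $C$ such that, for all sufficiently small $\lambda$,
\[
 -C\lambda^2\log(1/\lambda)\le p_c(\lambda)-(\pi/3)\lambda\le C\lambda^{7/6}.
\]
\end{theorem}

We use no result of~\cite{HM}. Apart from elementary hyperbolic geometry, the
inputs are the Mecke formula, the Harris inequality and, as in~\cite{HM},
Isokawa's formula for the mean degree of a cell.

\medskip
\noindent{\bf Related work.}
In the Euclidean plane $p_c=1/2$ at every intensity~\cite{BR}. This is also the
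limit of the hyperbolic critical probability as $\lambda\to\infty$~\cite{HM1};
see~\cite{BDRS} for other manifolds. Theorem~\ref{thm:main} says that at the other
extreme a critical black cell has about one black neighbour on average. Results of
this kind hold for the Gilbert graph in high dimensions~\cite{Penrose} and for
stretched-out hyperbolic random connection models~\cite{Dickson}. In those models
the edges are independent given the vertices, which is not so here.

The closest work is of course~\cite{HM}. There the upper bound comes from a
Galton-Watson tree embedded in a cluster. The lower bound, which takes up most of
the proof, comes from enlarging the graph, skipping forward along a path whenever
it interacts with its past, and counting the resulting ``linked sequences of
chunks''. We keep the branching comparison, and the plan of enlarging the graph and
then shortening paths. Irlbeck and M\"uller~\cite{IM} also shorten paths to control
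overlapping empty balls, in their work on the uniqueness threshold in $\Haa^d$.
They test edges against the white points only, as we do, and they count
shortcut-free paths, as in~\cite{GLM}. In these papers the shortcuts are determined
by the geometry, whereas ours are random. Reading $1-e^{-t}$ as the probability of
an auxiliary independent bond is a device familiar from the Fortuin-Kasteleyn
representation~\cite{FK}. We have not seen it put to the present use.

\medskip
\noindent{\bf Sketch of the main ideas used in the proof.}
Join two black points if they lie on the boundary of a disk without white points.
The mean degree $m$ of this graph is close to $3p/(\pi\lambda)$, so we must show
that the transition takes place near $m=1$.

For the upper bound we follow paths downwards in the half-plane model and confine
the descendants of each point to a vertical strip. Disjoint strips are independent,
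and the strips of two siblings rarely meet. Two terms of inclusion-exclusion then
show that the descendants can survive forever.

For the lower bound we would like to count paths. If the white points have
intensity $\mu$, then disks $B_1,\dots,B_n$ are all empty with probability
$e^{-\mu|\bigcup B_i|}$. This exceeds $\prod e^{-\mu|B_i|}$, but by at most the
factor $\prod_{i<j}e^{\mu|B_i\cap B_j|}$. We therefore put a shortcut between any
two disks $B,B'$ with probability $1-e^{-\mu|B\cap B'|}$, independently, and count
only shortest routes. Such a route has no shortcut between non-consecutive disks,
and the probability of this cancels the corresponding unwanted factors exactly.
Routes may now use the shortcuts, but these turn out to be rare. No estimate on the
way in which a long path can return to itself is needed.

\medskip
\noindent{\bf Structure of the paper.}
Section~\ref{sec:prelim} sets up the graph and states the tools.
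Section~\ref{sec:triangles} assigns a disk to each edge, and
Sections~\ref{sec:ub} and~\ref{sec:lb} prove the two halves of
Theorem~\ref{thm:main}. Section~\ref{sec:further} mentions some open questions.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Ingredients from hyperbolic geometry}

We write $\dist$ for hyperbolic distance, $|A|$ for the hyperbolic area of $A$, and
$\mathrm dz$ for integration with respect to area. A \emph{disk} is an open
hyperbolic disk. A circle of radius $t$ has length $2\pi\sinh t$. A disk $B$ of
radius $\rho$ has area $2\pi(\cosh\rho-1)$, so
\begin{equation}\label{eq:radius}
 e^{\rho}\le 2+|B|.
\end{equation}

We use two standard models (see~\cite{Stillwell}), in both of which disks are also
Euclidean disks. In the Poincar\'e disk, the points at distance $t$ from the centre
have Euclidean norm $\tanh(t/2)$. In the half-plane model we write $x=(u_x,h_x)$
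and call $h_x>0$ the \emph{height} of $x$. There the area element is
$h^{-2}\dd u\dd h$, the maps $(u,h)\mapsto(u_0+h_0u,h_0h)$ with $h_0>0$ are
isometries, and $\dist(x,y)\ge|\log(h_x/h_y)|$. We fix the reference point
$o=(0,1)$. A ray leaving $o$ in a uniformly random direction ends at $(\xi,0)$,
where $\xi$ has the standard Cauchy distribution.

If $x\in\partial B$, then $B$ is contained in a \emph{horodisk}: the Euclidean disk
that has $x$ on its boundary and is tangent to the boundary of the model at the
endpoint of the ray from $x$ through the centre of $B$. This is evident in the
Poincar\'e disk with $x$ at the centre.

\begin{lemma}\label{lem:thin}
Let $B$ be a disk of radius $\rho$ and let $x\in\partial B$. Then $B$ contains at
most a fraction $e^{-t/2}$ of the circle of radius $t$ around $x$. Moreover,
$\int_B e^{-\dist(x,z)/2}\dd z\le2\pi\rho$.
\end{lemma}

\begin{proof}
Put $x$ at the centre of the Poincar\'e disk, and rotate so that the horodisk
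containing $B$ is $\{r<\cos\alpha\}$ in Euclidean polar coordinates. It contains a
fraction
$\frac1\pi\arccos\tanh(t/2)=\frac2\pi\arctan e^{-t/2}\le e^{-t/2}$ of the circle.
Hence the integral is at most
$\int_0^{2\rho}e^{-t}\cdot2\pi\sinh t\dd t\le2\pi\rho$.
\end{proof}

\subsection{Hyperbolic Poisson point processes}

The black points $\Xcal$ and the white points $\Wcal$ form independent Poisson
processes, with intensities
\[
 \beta:=p\lambda\qquad\text{and}\qquad\mu:=(1-p)\lambda .
\]
We need the following two facts about a Poisson process $\Zcal$ of intensity $s$;
see~\cite[Theorems 4.4 and 20.4]{LP}. Sums over tuples of both colours are handled
by applying the first to $\Xcal$ and $\Wcal$ in turn.

\begin{theorem}[Mecke formula]
For every measurable $g\ge0$,
\[
 \Ee\sum_{\substack{z_1,\dots,z_k\in\Zcal\\ \text{distinct}}}g(z_1,\dots,z_k,\Zcal)
 =s^k\int\Ee\, g(z_1,\dots,z_k,\Zcal\cup\{z_1,\dots,z_k\})\dd z_1\cdots\mathrm dz_k .
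\]
\end{theorem}

\begin{theorem}[Harris inequality]
If the events $E,E'$ are both preserved by deleting points of $\Zcal$, then
$\Pee(E\cap E')\ge\Pee(E)\Pee(E')$.
\end{theorem}

\subsection{Hyperbolic Poisson-Voronoi tessellations}

The constant $\pi/3$ enters through the following result of~\cite{Isokawa}.

\begin{theorem}[Isokawa's formula]
Let $\Zcal$ be a Poisson process of intensity $s>0$ on $\Haa^2$. In the Voronoi
tessellation of $\Zcal\cup\{o\}$, the expected number of other cells that meet the
cell of $o$ is $6+3/(\pi s)$.
\end{theorem}

Two cells meet precisely when their points lie on the boundary of a disk that
contains no point of the process. It is convenient to ignore black points in this
test. Call a disk \emph{empty} if it contains no \emph{white} point. For $x\ne y$,
write $x\sim y$ if some empty disk has both $x$ and $y$ on its boundary. Let
$\mathcal C$ be the component of $o$ in the graph $(\Xcal\cup\{o\},\sim)$.

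\begin{lemma}\label{lem:graph}
Percolation has positive probability if and only if $\mathcal C$ is infinite with
positive probability.
\end{lemma}

\begin{proof}
If the cells of two black points $x,y$ meet, then $x\sim y$. Conversely, suppose
that $x,y\in\Xcal$ lie on the boundary of an empty disk $B$ with centre $z$. For
$v$ on the segment $xz$, the disk centred at $v$ with $x$ on its boundary is
contained in $B$, so $v$ lies in a black cell. The same holds on the segment $zy$.
These segments meet only finitely many cells, so the cells of $x$ and $y$ are in
the same cluster. Thus the clusters correspond to the components of $(\Xcal,\sim)$.
By the Mecke formula and invariance, the expected number of black points in
infinite components is $\beta\int\Pee(\mathcal C\text{ is infinite})\dd x$.
\end{proof}

\section{Proofs}

\subsection{Edges and triangles}\label{sec:triangles}

A \emph{triangle} is a triple $(x,y,w)$ of distinct points that lie in
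counterclockwise order on the boundary of a disk, which we denote by $B_{xyw}$. The
triangle is \emph{empty} if its disk is. Cyclic shifts of a triangle are triangles
with the same disk. Integrals over some of $x,y,w$ are always restricted to the
values for which $(x,y,w)$ is a triangle.

\begin{lemma}\label{lem:unique}
Fix $x\ne y$. Almost surely, the number of $w\in\Wcal$ such that $(x,y,w)$ is an
empty triangle is one if $x\sim y$, and zero otherwise.
\end{lemma}

\begin{proof}
The disks with $x$ and $y$ on their boundary have their centres on the
perpendicular bisector of $xy$. Move the centre towards the left of the directed
line $xy$. The part of the disk to the right of this line shrinks, while the part
to the left grows and has area tending to infinity. (To see the monotonicity, put
$x,y$ on a diameter of the Poincar\'e disk.) So, almost surely, if some disk of the
family is empty, then we can move it until its left boundary arc first contains a
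white point $w$, and $(x,y,w)$ is an empty triangle. Since the left parts are
nested, a second such point would have to lie on the same circle, which has
probability zero. If $x\not\sim y$ there is clearly no such $w$.
\end{proof}

As $\Xcal$ is countable and independent of $\Wcal$, the conclusion holds almost
surely for all pairs in $\Xcal\cup\{o\}$ at once.

\begin{corollary}\label{cor:M}
For every $s>0$,
\[
 \int e^{-s|B_{xyw}|}\dd w\le\frac1s\quad(x\ne y),\qquad
 M(s):=\iint e^{-s|B_{oyw}|}\dd y\dd w=\frac6{s^2}+\frac3{\pi s^3}.
\]
\end{corollary}

\begin{proof}
Let the white points have intensity $s$. Lemma~\ref{lem:unique} and the Mecke
formula give $\Pee(x\sim y)=s\int e^{-s|B_{xyw}|}\dd w$, which proves the
inequality. Therefore $s^2M(s)=s\int\Pee(o\sim y)\dd y$. By the Mecke formula, this
is the expectation in Isokawa's formula for the process $\Wcal$.
\end{proof}

From now on $0<p\le2\lambda$ and $\lambda$ is sufficiently small. The constants in
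$O(\cdot)$ are absolute. Thus $\mu=(1+O(\lambda))\lambda$ and $\beta=O(\mu^2)$, and
the expected number of black neighbours of $o$ is
\begin{equation}\label{eq:m}
 m:=\beta\mu M(\mu)=(1+O(\lambda))\,\frac{3p}{\pi\lambda}=O(1).
\end{equation}
Note also that $M(\mu/k)\le k^3M(\mu)$ for $k\ge1$, and that $M(\mu)=O(\mu^{-3})$.

\subsection{The upper bound}\label{sec:ub}

\begin{proposition}\label{prop:ub}
There is a constant $C$ such that $p_c(\lambda)\le(\pi/3)\lambda+C\lambda^{7/6}$
for all sufficiently small $\lambda$.
\end{proposition}

We work in the half-plane model. Set $K:=\mu^{-1/3}$, and associate with each point
$x$ the strip and the rectangle
\begin{align*}
 S(x)&:=\{y:|u_y-u_x|<2Kh_x\},\\
 R(x)&:=\{y:|u_y-u_x|\le Kh_x,\ \mu^3h_x<h_y<h_x/2\}.
\end{align*}
If $y\in R(x)$ then $S(y)\subseteq S(x)$. Call $y$ a \emph{child} of $x$ if
$y\in R(x)$ and some empty disk contained in $S(x)$ has $x$ and $y$ on its
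boundary. Almost all neighbours are children:

\begin{lemma}\label{lem:children}
The expected number $m'$ of black children of $o$ is at least $m-O(\mu^{1/6})$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:unique}, each black neighbour $y$ of $o$ belongs to exactly one
empty triangle $(o,y,w)$ with $w$ white. These pairs $(y,w)$ have intensity measure
$\beta\mu e^{-\mu|B|}\dd y\dd w$, where $B=B_{oyw}$. If $y$ is not a child, then
one of the following three cases occurs.

\emph{The disk $B$ is not contained in $\{|u|<K\}$.} Let the ray from $o$ through
the centre of $B$ end at $(\xi,0)$. The horodisk containing $B$ has Euclidean radius
$(1+\xi^2)/2$, so it lies in $\{|u|<1+\xi^2\}$. Hence $1+\xi^2>K$. The intensity
measure has mass $m$ and is invariant under rotations about $o$, so after
normalization it makes $\xi$ a standard Cauchy variable. This case therefore
contributes $m\cdot O(K^{-1/2})=O(\mu^{1/6})$.

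\emph{We have $|u_y|\le K$ and $h_y\ge1/2$.} This region has area $4K$, so the
contribution is at most $4K\beta=O(\mu^{5/3})$.

\emph{We have $h_y\le\mu^3$.} Then $B$ has diameter at least $3\log(1/\mu)$, so
$|B|\ge\mu^{-3/2}-2$ by~\eqref{eq:radius}. The contribution is at most
$\beta\mu M(\mu/2)\exp(\mu-\mu^{-1/2}/2)=O(\mu)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ub}]
Let $A_n(x)$ be the event that there are black points $y_1,\dots,y_n$ such that
each $y_i$ is a child of $y_{i-1}$, where $y_0=x$. By invariance,
$\theta_n:=\Pee(A_n(x))$ does not depend on $x$, and
$1=\theta_0\ge\theta_1\ge\cdots$. The event $A_n(x)$ depends only on the white
points in $S(x)$ and on the black points in $S(x)$ that are lower than $x$. It is
preserved by deleting white points.

Let $N$ be the number of black children $y$ of $o$ for which $A_n(y)$ holds, so
that $\theta_{n+1}=\Pee(N\ge1)$. Being a child is also preserved by deleting white
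points, and does not depend on $\Xcal$. The Mecke formula and the Harris
inequality, applied to $\Wcal$ conditionally on $\Xcal$, give
\[
 \Ee N=\beta\int\Pee\big(y\text{ is a child of }o,\ A_n(y)\big)\dd y\ge m'\theta_n .
\]

Next, $\binom N2$ is almost surely at most the number of pairs of black points
$y,y'\in R(o)$ with $h_y<h_{y'}$ for which $A_n(y)$ and $A_n(y')$ both hold. Fix
$y,y'$ and add them to $\Xcal$. This does not affect $A_n(y)$, so both events hold
with probability at most $\theta_n$. If $S(y)\cap S(y')=\emptyset$, then $A_n(y')$
is unaffected too, the events are independent, and the probability is $\theta_n^2$.
The strips can only meet if $|u_y-u_{y'}|<4Kh_{y'}$. So the Mecke formula gives
$\Ee\binom N2\le c\,\theta_n^2+\kappa\,\theta_n$, where
$c:=\beta^2|R(o)|^2<\infty$ and
\[
 \kappa:=\beta^2\int_{\mu^3}^1\!\int_{\mu^3}^1 2K\cdot8Kh'\,
 \frac{\mathrm dh}{h^2}\,\frac{\mathrm dh'}{h'^2}
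 \le48\beta^2K^2\mu^{-3}\log(1/\mu)=O(\mu^{1/6}).
\]
Since $1_{\{N\ge1\}}\ge N-\binom N2$, we obtain
\begin{equation}\label{eq:rec}
 \theta_n\ge\theta_{n+1}\ge(m'-\kappa)\,\theta_n-c\,\theta_n^2 .
\end{equation}

Take $p=(\pi/3)\lambda+C\lambda^{7/6}$ with $C$ a large constant. Then
$m'-\kappa>1$ for small $\lambda$, by~\eqref{eq:m} and Lemma~\ref{lem:children}.
The bound $\Ee N\ge m'\theta_n$ shows inductively that every $\theta_n$ is
positive. Dividing~\eqref{eq:rec} by $\theta_n$ gives
$\theta_n\ge(m'-\kappa-1)/c>0$ for all $n$. So with positive probability all the
events $A_n(o)$ hold, and then $\mathcal C$ is infinite. Now apply
Lemma~\ref{lem:graph}.
\end{proof}

\subsection{The lower bound}\label{sec:lb}

The next proposition completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:lb}
There is a constant $C$ such that
$p_c(\lambda)\ge(\pi/3)\lambda-C\lambda^2\log(1/\lambda)$ for all sufficiently
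small $\lambda$.
\end{proposition}

For a triangle $T=(x,y,w)$ we write $B:=B_{xyw}$ and $a:=\mu|B|$. Primes and
subscripts carry over, so that for instance $T'=(x',y',w')$ has disk $B'$. Call $T$
\emph{present} if it is empty, $x,y\in\Xcal\cup\{o\}$ and $w\in\Wcal$.

Here are the random shortcuts. Given $\Xcal$ and $\Wcal$, and independently for
each unordered pair of distinct present triangles, declare $T$ and $T'$ to be
\emph{tied} with probability
\[
 \begin{cases}
 1&\text{if }w=w',\\
 1-e^{-\mu|B\cap B'|}&\text{if }w\ne w'.
 \end{cases}
\]

\begin{definition}
A \emph{chain} of length $n\ge1$ is a sequence $T_1,\dots,T_n$ of present triangles
with $x_1=o$ such that
\begin{enumerate}
\item[(i)] the points $x_1,y_1,\dots,x_n,y_n$ are distinct, except that
$x_{i+1}=y_i$ is allowed;
\item[(ii)] for each $i<n$, either $x_{i+1}=y_i$ or $T_i$ and $T_{i+1}$ are tied
(or both);
\item[(iii)] $T_i$ and $T_j$ are not tied if $j\ge i+2$.
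\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:chain}
Almost surely, for every $y\in\mathcal C\setminus\{o\}$ there is a chain
$T_1,\dots,T_n$ with $y_n=y$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:unique}, a self-avoiding path from $o$ to $y$ gives a sequence of
present triangles satisfying $x_1=o$, $y_n=y$, (i) and (ii). Take a shortest
sequence with these properties. If $T_i$ and $T_j$ were tied with $j\ge i+2$,
deleting $T_{i+1},\dots,T_{j-1}$ would give a shorter one.
\end{proof}

It remains to count chains. A step of a chain, from $T$ to the next triangle $T'$,
has one of the five types listed below. To type $k$ we attach a measure
$\nu_k(T,\mathrm dT')$. It integrates over the new vertices of $T'$ with their
intensities, and for types 1 and 2 it includes the bound $\mu|B\cap B'|$ on the
probability of the tie.
\[
\begin{array}{c|lll|l}
 k&&&&\nu_k(T,\mathrm dT')\\ \hline
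 0&x'=y&w'\ne w&\text{not tied}&\beta\mu\dd y'\dd w'\\
 1&x'=y&w'\ne w&\text{tied}&\mu|B\cap B'|\cdot\beta\mu\dd y'\dd w'\\
 2&x'\ne y&w'\ne w&\text{tied}&\mu|B\cap B'|\cdot\beta^2\mu\dd x'\dd y'\dd w'\\
 3&x'=y&w'=w&\text{tied}&\beta\dd y'\\
 4&x'\ne y&w'=w&\text{tied}&\beta^2\dd x'\dd y'
\end{array}
\]
Only type 0 carries appreciable weight:

\begin{lemma}\label{lem:step}
There is an $\eta=O(\mu\log(1/\mu))$ such that, for every triangle $T$ and
$1\le k\le4$,
\[
 \int e^{-a'}\nu_0(T,\mathrm dT')=m,\qquad
 \int e^{-a'/4}\nu_0(T,\mathrm dT')\le64m,\qquad
 \int e^{-a'/4}\nu_k(T,\mathrm dT')\le\eta\, e^{a/4}.
\]
\end{lemma}

\begin{proof}
The first two integrals are $\beta\mu M(\mu)$ and $\beta\mu M(\mu/4)$. Write $I_k$
for the third. Shifting $T'$ cyclically so that $w$ comes first,
Corollary~\ref{cor:M} gives
\[
 I_3\le4\beta/\mu=O(\mu),\qquad I_4=\beta^2M(\mu/4)=O(\mu).
\]
For the other two types, set
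\[
 F(x',z):=\iint1_{\{z\in B'\}}\,e^{-a'/4}\dd y'\dd w' .
\]
This function is invariant under orientation-preserving isometries, so it depends
only on $\dist(x',z)$. By Fubini's theorem,
\[
 I_1=\beta\mu^2\int_BF(y,z)\dd z,\qquad
 I_2=\beta^2\mu^2\int_B\int F(x',z)\dd x'\dd z .
\]
Averaging $z$ over a circle around $y$, the first part of Lemma~\ref{lem:thin}
gives $F(y,z)\le M(\mu/4)e^{-\dist(y,z)/2}$. The radius $\rho$ of $B$ satisfies
$e^\rho\le(2+a)/\mu$ by~\eqref{eq:radius}. Since $y\in\partial B$, the second part
of Lemma~\ref{lem:thin} gives
\[
 I_1\le\beta\mu^2M(\mu/4)\cdot2\pi\rho=O(\mu)\big(\log(1/\mu)+1+a\big).
\]
Finally, since $F$ is a function of the distance and $a'\le8e^{a'/8}$,
\[
 \int F(x',z)\dd x'=\int F(o,v)\dd v
 =\iint|B_{oy'w'}|\,e^{-\mu|B_{oy'w'}|/4}\dd y'\dd w'
 \le\frac8\mu M(\mu/8)=O(\mu^{-4}).
\]
Hence $I_2=O(\mu^2|B|)=O(\mu a)$. As $1+a\le4e^{a/4}$, the lemma follows.
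\end{proof}

\begin{lemma}\label{lem:count}
The expected number of chains of length $n$ is at most $m(m+256\eta)^{n-1}$.
\end{lemma}

\begin{proof}
Fix the type $k_i$ of the step from $T_{i-1}$ to $T_i$ for $2\le i\le n$, and put
$k_1=k_{n+1}=0$. Triangles sharing a white vertex are tied, so by (i) and (iii) the
types determine exactly which vertices of the chain coincide. They also determine
the set $\Ncal$ of pairs $i<j$ for which $T_i$ and $T_j$ are not tied: it consists
of all pairs except the pairs $(i-1,i)$ with $k_i\ne0$.

We apply the Mecke formula to the distinct vertices other than $o$. For fixed
positions of these vertices, all the disks are empty with probability at most
$e^{-\mu|\bigcup B_i|}$. Given the points, the ties are as prescribed with
probability at most
\[
 \prod_{(i,j)\in\Ncal}e^{-\mu|B_i\cap B_j|}
 \prod_{i:\,k_i\in\{1,2\}}\mu|B_{i-1}\cap B_i| .
\]
So, with $T_0$ any fixed triangle having $y_0=o$, the expected number of chains with
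the given types is at most
\begin{equation}\label{eq:int}
 \int e^{-\mu U}\prod_{i=1}^n\nu_{k_i}(T_{i-1},\mathrm dT_i),
 \qquad\text{where}\quad
 U:=\Big|\bigcup_{i=1}^nB_i\Big|+\sum_{(i,j)\in\Ncal}|B_i\cap B_j| .
\end{equation}

If all pairs from a set $I\subseteq\{1,\dots,n\}$ belong to $\Ncal$, then
$U\ge\sum_{i\in I}|B_i|$ by Bonferroni's inequality. Let
$J:=\{1\le i\le n:k_i\ne0\text{ or }k_{i+1}\ne0\}$. A pair outside $\Ncal$ consists
of an odd and an even element of $J$. We may therefore obtain $I$ from
$\{1,\dots,n\}$ by removing either the odd or the even elements of $J$. Averaging
the two resulting inequalities gives
\[
 e^{-\mu U}\le\prod_{i\notin J}e^{-a_i}\prod_{i\in J}e^{-a_i/2}.
\]

Insert this into~\eqref{eq:int} and integrate out $T_n,T_{n-1},\dots,T_1$ in turn,
using Lemma~\ref{lem:step}. Integrating out $T_{i+1}$ leaves a factor depending on
$T_i$ only if $k_{i+1}\ne0$. In that case the factor is $e^{a_i/4}$, and $i\in J$.
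So, when its turn comes, $T_i$ has weight $e^{-a_i}$ if $i\notin J$ and weight at
most $e^{-a_i/4}$ if $i\in J$. The constant it contributes is thus at most
\[
 m\ \text{ if }k_i=k_{i+1}=0,\qquad
 64m\ \text{ if }k_i=0\ne k_{i+1},\qquad
 \eta\ \text{ if }k_i\ne0 .
\]
If $\ell$ of the types are non-zero, then the middle case occurs at most $\ell$
times, and~\eqref{eq:int} is at most $m^{n-\ell}(64\eta)^\ell$. Summing over the
types gives
\[
 \sum_{\ell=0}^{n-1}\binom{n-1}{\ell}4^\ell\,m^{n-\ell}(64\eta)^\ell
 =m(m+256\eta)^{n-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lb}]
Let $p\le(\pi/3)\lambda-C\lambda^2\log(1/\lambda)$ with $C$ a large constant. Then
$m+256\eta<1$ for small $\lambda$, by~\eqref{eq:m}. By Lemma~\ref{lem:count}, the
expected total number of chains is finite. So $\mathcal C$ is almost surely finite
by Lemma~\ref{lem:chain}, and percolation has probability zero by
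Lemma~\ref{lem:graph}.
\end{proof}

\section{Suggestions for further work}\label{sec:further}

Hansen and M\"uller~\cite{HM} ask whether $p_c(\lambda)-(\pi/3)\lambda$ has the form
$c\lambda^2+o(\lambda^2)$. We have not tried to optimize the exponent $7/6$. In the
lower bound, the logarithm comes only from steps of type~1, that is, from the
overlap of two disks at a common black vertex. We do not know whether it can be
removed.

\begin{problem}
Is $p_c(\lambda)\ge(\pi/3)\lambda-O(\lambda^2)$ as $\lambda\searrow0$?
\end{problem}

It is also conjectured in~\cite{HM} that, in every dimension, the critical
probability is asymptotic to the reciprocal of the mean number of facets of the
typical cell. The cancellation produced by the ties does not depend on the
dimension. Lemma~\ref{lem:unique}, which selects one disk for each edge, is planar
and would need a substitute.

\end{document}
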